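\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Del}{\operatorname{Del}}
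\newcommand{\Der}{\operatorname{Der}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title[Deformations of holomorphic maps of singular spaces]
{Lie algebras of finite rank and deformations of holomorphic maps of singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the infinitesimal deformations of a holomorphic map between arbitrary compact complex spaces are controlled by an explicit differential graded Lie algebra with three terms. Its elements are smooth functions with values in finite dimensional vector spaces, and its operations have order one. A larger algebra also controls the automorphisms of the deformations; it has an elliptic $L_\infty$ model and a convergent minimal model.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to describe the deformations of a holomorphic map between compact complex spaces, with arbitrary singularities, by a finite system of first order differential equations of Maurer--Cartan type.

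A differential graded Lie algebra (DGLA) $L$ determines a functor $\Def_L$ on the category $\Art$ of local Artinian $\C$-algebras with residue field $\C$, given by the Maurer--Cartan elements modulo gauge. One says that $L$ controls a deformation problem when $\Def_L$ is isomorphic to the functor of that problem. The model case is the Kodaira--Spencer algebra of a compact complex manifold. Its elements are the smooth sections of a bundle of finite rank, its operations have order one, and its differential is elliptic. Kuranishi's construction rests on these three properties.

Deformations of a holomorphic map $f:X\to Y$ of compact manifolds were studied by Horikawa \cite{Ho}. Let $\Def(f)$ be the functor of simultaneous deformations of $X$, $Y$ and $f$. Iacono \cite[Theorem B]{Ia} gave an explicit DGLA controlling $\Def(f)$, made of polynomial paths in the Kodaira--Spencer algebra of $X\times Y$. Her construction requires $X$ and $Y$ to be smooth, and because of the paths it has infinite rank.

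For singular spaces the standard tool is Palamodov's resolvent \cite{Pa}, a system of free resolutions indexed by the nerve of a covering. This technique was developed by Flenner \cite{Fl} and Bingener \cite{Bi}; in particular, a map of compact complex spaces has a semiuniversal deformation \cite{Fl}. Algebraic versions, for schemes and for diagrams of algebras, are due to Manetti--Meazzini \cite{MM} and Lepri--Manetti \cite{LM}. So the mere existence of a controlling Lie algebra is not the issue. However, the derivations of a resolvent form a complex of \v{C}ech type, in general with infinitely many components in each degree, to which elliptic theory does not apply.

In this paper we remove the smoothness hypothesis from Iacono's theorem and, at the same time, reach finite rank.

\begin{teos}[A]
Let $f:X\to Y$ be a holomorphic map of compact complex spaces, not necessarily reduced. There are real tori $M_X\supset X$ and $M_Y\supset Y$, a linear projection $\pi:M_X\to M_Y$ extending $f$, finite dimensional graded vector spaces $V_X,V_Y$ concentrated in degrees $0,1,2$, and an explicit DGLA structure on
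$$K=C^\infty(M_X,V_X)\oplus C^\infty(M_Y,V_Y),$$
built from $\pi^*$ and differential operators of order at most one, such that
$$\Def_K\cong\Def(f).$$
\end{teos}

This is Theorem~\ref{teo K}. Informally, each space is cut out in its torus by smooth equations $g$, with relations $r$, and its holomorphic functions are the flat sections of a connection $\nabla$. The Maurer--Cartan equation of $K$ is the system (\ref{eq system}) below. It says that the relations persist, that $\nabla$ preserves the ideal of the equations, and that the curvature of $\nabla$ lies in this ideal.

The algebra $K$ is a subquotient of a DGLA $L$ of graded vector fields on the same tori, which also sees the isomorphisms between deformations (Theorem~\ref{teo groupoid}).

\begin{teos}[B]
For every $A\in\Art$, the Deligne groupoid of $L$ over $A$ is naturally equivalent to the groupoid of deformations of $f$ over $\Spec A$.
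\end{teos}

By homotopy transfer we then recover ellipticity (Theorems~\ref{teo elliptic} and~\ref{teo convergence}).

\begin{teos}[C]
The DGLA $L$ is quasi-isomorphic to an elliptic $L_\infty$-algebra of finite rank in each degree, and it has a minimal model which converges in positive degrees. In particular, the Kuranishi series $H^1(L)\to H^2(L)$ converges, and its zero locus gives a hull of $\Def(f)$.
\end{teos}

We prove the three theorems for every diagram of compact complex spaces indexed by a finite category. This includes chains of maps and actions of finite groups.

Several ingredients have known ancestors. Replacing a covering by a smoothly parameterised family of open sets is an idea of Bailey, Eastwood and Gindikin \cite{BEG}. Our embeddings are related to the pseudo-holomorphic embeddings of manifolds in \cite{DZ}, and a different Dolbeault resolution for singular spaces is given in \cite{Ba}. We use Tate resolutions \cite{Ta}, generated freely along the arrows of the diagram as in \cite{LM}, and we twist them as is done for modules by Toledo--Tong \cite{TT} and Block \cite{Bl}; deformations of such modules are studied in \cite{We}. The use of equations and relations alone goes back to Lichtenbaum--Schlessinger \cite{LS}, and our convergence argument follows the pattern of Goldman--Millson \cite{GM}. The points specific to this paper are a positivity condition on charts, which gives ellipticity, and a weight filtration, which gives both the truncation to finite rank and the norms.

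\section{Notation}

We work over $\C$. Complex spaces are Hausdorff and may be non-reduced. We write $\sO_n$ for the sheaf of holomorphic functions on $\C^n$, and also for its stalks.

The maximal ideal of $A\in\Art$ is $m_A$. A \emph{small ideal} is a nonzero ideal $(t)\subset m_A$ with $t\,m_A=0$. Inductions on $A$ pass from $A/(t)$ to $A$, for a small ideal $(t)$.

On a smooth manifold $M$, the sheaf of smooth complex valued functions is denoted by $\sC_M$ or $\sC$. Taking sections over an open set is an exact functor on $\sC$-modules, so free $\sC$-modules of finite rank are projective. We put $\T=\R/\mathbb Z$.

A complex $n\times n$ matrix $\mu$ is \emph{positive} if $\Imm(y^t\mu y)>0$ for every nonzero $y\in\R^n$. This condition is open and convex, and it implies that the real matrix $\Imm\mu$ is invertible.

\section{Background}

For a DGLA $L$ and $A\in\Art$, let $\MC_L(A)$ be the set of $\gamma\in L^1\otimes m_A$ with $d\gamma+\frac12[\gamma,\gamma]=0$. The group $\exp(L^0\otimes m_A)$ acts on it by the gauge action $*$, with quotient $\Def_L(A)$. The \emph{Deligne groupoid} $\Del_L(A)$ has $\MC_L(A)$ as its set of objects. Its morphisms from $\gamma$ to $\gamma'$ are the $e^a$ with $e^a*\gamma=\gamma'$, modulo the irrelevant stabilizer
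$$\{e^{dh+[\gamma,h]}\mid h\in L^{-1}\otimes m_A\}.$$
When $L$ consists of derivations and $d=[D,-]$ with $D^2=0$, the Maurer--Cartan equation is $(D+\gamma)^2=0$, and $D+e^a*\gamma=e^a(D+\gamma)e^{-a}$.

\begin{teo}[{\cite[Theorem 3.1]{Man}}]\label{teo inverse}
A morphism of DGLAs which is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors.
\end{teo}

A \emph{retraction} of a complex $L$ onto a complex $C$ consists of chain maps $\imath:C\to L$ and $\mathrm{pr}:L\to C$, and a homotopy $H$, with $\mathrm{pr}\,\imath=1$ and $1-\imath\,\mathrm{pr}=dH+Hd$.

\begin{teo}[{\cite[Section 10.3]{LV}}]\label{teo transfer}
A retraction of a DGLA $L$ onto $C$ gives $C$ an $L_\infty$ structure, quasi-isomorphic to $L$, which extends its differential. For $r\ge2$, the bracket $\langle\ \rangle_r$ is a signed sum over the $(2r-3)!!$ binary rooted trees with $r$ labelled leaves. The leaves carry $\imath$, the vertices the bracket of $L$, the internal edges $H$, and the root $\mathrm{pr}$.
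\end{teo}

Quasi-isomorphic $L_\infty$-algebras have isomorphic deformation functors, and the projection from the Maurer--Cartan functor to the deformation functor is smooth \cite{Man2}.

\begin{teo}[{Malgrange \cite[Chapter VI]{Mal}}]\label{teo malgrange}
The ring of germs of smooth functions at a point of $\C^n$ is flat over the ring of real analytic germs, and hence over $\sO_n$.
\end{teo}

\begin{lem}\label{lem flat}
Let $A\in\Art$. A morphism of complexes of flat $A$-modules which is a quasi-isomorphism modulo $m_A$ is a quasi-isomorphism. If $E$ is a complex of flat $A$-modules and $E\otimes_A\C$ has cohomology only in degree $0$, then so does $E$, the module $H^0(E)$ is flat, and $H^0(E\otimes_AN)=H^0(E)\otimes_AN$ for every finite $A$-module $N$.
\end{lem}

\begin{proof}
By induction on the length of $N$, the complex $E\otimes_AN$ has cohomology only in degree $0$. So $N\mapsto H^0(E\otimes_AN)$ is exact, and the second statement follows. The same induction, applied to the cone, gives the first.
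\end{proof}

We shall substitute tuples $Z=(Z_1,\dots,Z_n)$ into holomorphic germs $g$, where each $Z_l$ is a smooth germ plus a nilpotent element of degree $0$. The value $g(Z)$ is defined by composition and Taylor's formula. It respects products and compositions and obeys the chain rule. If $Z$ and $Z'$ have the same value at the base point, integration along the segment joining them gives
\begin{equation}\label{eq hadamard}
g(Z)-g(Z')\in(Z_1-Z'_1,\dots,Z_n-Z'_n).
\end{equation}
The same holds when $g$ has smooth parameters and coefficients in $A$. We also recall that a $\C$-derivation from an analytic local algebra to a finite module obeys the chain rule, by Krull's intersection theorem.

\section{Global charts of a complex space}

Let $X$ be a compact complex space and $e:X\to\T^n$ a continuous injection. Let $b=(b_1,\dots,b_n)$ be the coordinates of $\T^n$. A section of the sheaf $\sO_X\otimes_\C e^{-1}\sC_{\T^n}$ is locally a finite sum $\sum h_k(x)a_k(b)$, with $h_k$ holomorphic and $a_k$ smooth.

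\begin{dhef}
A \emph{global chart} of $X$ is a pair $(e,\iota)$, where $e$ is as above and $\iota=(\iota_1,\dots,\iota_n)$ is a tuple of global sections of $\sO_X\otimes_\C e^{-1}\sC_{\T^n}$, such that for every $x\in X$:
\begin{itemize}
\item[(i)] $\iota(x,e(x))=0$;
\item[(ii)] $\iota(-,e(x))$ is a closed embedding of the germ $(X,x)$ in $(\C^n,0)$;
\item[(iii)] the matrix $\de_b\iota(x,e(x))$ is positive.
\end{itemize}
\end{dhef}

\begin{lem}\label{lem chart}
Every compact complex space has a global chart.
\end{lem}

\begin{proof}
Choose finitely many open sets $U_a\subset X$, with closed embeddings $z_a$ into open subsets of $\C^{d_a}$, and open sets $U'_a\Subset U_a$ covering $X$. Let $\rho_a$ be a real smooth function with compact support in $U_a$, equal to $1$ on $U'_a$. Here smooth means locally induced by a smooth function on the ambient space. Put
$$e=c\,(\rho_a,\rho_az_a)_a:X\to\prod_a(\R\times\C^{d_a})=\R^n,$$
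with $c>0$ so small that the image lies in $(-\frac12,\frac12)^n\subset\T^n$. This map is injective.

Let $r_a:\R^n\to\C^{d_a}$ be $c^{-1}$ times the projection, so that $r_ae=z_a$ at the points of $U'_a$. By a partition of unity there is a smooth map $s_a:\C^{d_a}\to\R^n$ with $s_az_a=e$ at those points. Then
$$k_a(x,b)=\bigl(r_a(b)-z_a(x),\ b-s_a(r_a(b))\bigr)\in\C^{d_a+n}$$
vanishes at $(x,e(x))$ for $x\in U'_a$. The matrix $P_a=\de_bk_a$ depends only on $b$, and $P_ay=(r_ay,\,y-ds_a(r_ay))$ is nonzero for every nonzero $y\in\R^n$.

Choose smooth functions $\chi_a\ge0$ on $\R^n$, with $e^{-1}(\operatorname{supp}\chi_a)\subset U'_a$, whose sum is positive on $e(X)$. Define
$$\iota(x,b)=\sqrt{-1}\,\sum_a\chi_a(b)\,\overline{P_a(b)}^{\,t}\,k_a(x,b).$$
Condition (i) is clear. At $(x,e(x))$ we have $y^t(\de_b\iota)y=\sqrt{-1}\sum\chi_a|P_ay|^2$, which gives (iii). Finally, let $\tau\ne0$ be a Zariski tangent vector at $x$. The maps $r_a$ involve disjoint sets of variables, so there is $y\in\R^n$ with $r_ay=dz_a(\tau)$ whenever $x\in U'_a$. Then
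$$y^t\,d_x\iota(\tau)=-\sqrt{-1}\,\sum_a\chi_a\,|dz_a(\tau)|^2\ne0.$$
Thus $\iota(-,e(x))$ is injective on the Zariski tangent space, which gives (ii).
\end{proof}

Given a global chart, let $M=\T^n\times\T^n$, with coordinates $(b,w)$, and identify $X$ with the closed subset $e(X)\times\{0\}$. Put $d_b=\sum db_k\,\de_{b_k}$. For a sheaf of algebras $\mathcal B$, we write $\mathcal B[db]$ for its tensor product with the exterior algebra on $db_1,\dots,db_n$, placed in degree $1$.

Let $X_A$ be a deformation of $X$ over $A\in\Art$. Since $e^{-1}\sC$ has partitions of unity, $\iota$ lifts to a tuple of sections of $\sO_{X_A}\otimes_\C e^{-1}\sC$. We call such a lifting, still denoted by $(e,\iota)$, a global chart of $X_A$.

\begin{prop}\label{prop dolbeault}
A global chart of $X_A$ determines an ideal $\sJ_A\subset\sC_M\otimes A$, with quotient $\sA_A^0$ supported on $X$, and a morphism of $A$-algebras $\sO_{X_A}\to\sA^0_A$. The formula
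\begin{equation}\label{eq debar}
\debar=d_b+\sum_l(d_b\iota_l)\,\de_{w_l}
\end{equation}
defines a differential on $\sA_A=\sA^0_A[db]$, and the following hold.
\begin{enumerate}
\item $\sA_A$ is a resolution of $\sO_{X_A}$. It is flat over $A$, and its formation commutes with quotients of $A$.
\item For $A=\C$, in which case we drop the subscript, $\sA^0$ has locally a resolution of length at most $n$ by free $\sC$-modules of finite rank.
\item Let $f:X_A\to X'_A$ be a morphism over $A$, and $(e',\iota')$ a global chart of $X'_A$. Suppose that $e'_lf=e_{\sigma(l)}$ and $f^*\iota'_l=\iota_{\sigma(l)}$ for some map $\sigma$ of index sets. Define $\pi:M\to M'$ by $b'_l=b_{\sigma(l)}$, $w'_l=w_{\sigma(l)}$. Then $\pi^*$ induces a morphism of differential graded algebras $\pi^{-1}\sA'_A\to\sA_A$ extending $f^*$.
\end{enumerate}
\end{prop}

\begin{proof}
A \emph{presentation} at $x\in X$ consists of a closed embedding $z$ of the germ $(X_A,x)$ in $\C^n\times\Spec A$ over $A$, with ideal $I$, and a lifting $\tilde\iota(z,b)$ of $\iota$ with entries in $\sO_n\otimes A\otimes\sC_{\T^n}$, such that $\de_z\tilde\iota$ is invertible at $(z(x),e(x))$. Presentations exist by (ii): take $z=\iota(-,e(x))$ and a lifting with $\tilde\iota(z,e(x))=z$. A presentation at $x$ is also one at all nearby points of $X$.

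By the inverse function theorem, followed by successive approximation along $m_A$, the map $z\mapsto\tilde\iota(z,b)$ has an inverse $w\mapsto\zeta(b,w)$. It has coefficients in $A$, and it is smooth in $b$ and holomorphic in $w\in\C^n$ near $0$. Restrict $\zeta$ to real $w$, that is, to $M$.

Modulo $m_A$, we have $\de_z\tilde\iota\cdot d\zeta=dw-\de_b\iota\cdot db$ at $x$. By (iii), this reduction of $\zeta$ is a local diffeomorphism from $M$ to $\C^n$. By (i), it sends $x'\in X$ to $z(x')$. Define $\sJ_A$ near $x$ as the ideal generated by the $g(\zeta)$ with $g\in I$, and map $\sO_{X_A}$ to the quotient by $g\mapsto g(\zeta)$. Away from $X$, let $\sJ_A$ be the unit ideal.

In the situation of (3), choose any presentations at $x$ and $f(x)$, and a lifting $F$ of $f$ to the ambient spaces. Then $\tilde\iota'(F(z),\pi b)\equiv\pi\tilde\iota(z,b)$ modulo the ideal generated by $I$. Substituting $z=\zeta$ gives $\tilde\iota'(F(\zeta),\pi b)\equiv\pi w$ modulo $\sJ_A$. Apply $\zeta'(\pi b,-)$ and use (\ref{eq hadamard}):
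$$F(\zeta)\equiv\pi^*\zeta'\pmod{\sJ_A}.$$
By (\ref{eq hadamard}) again, $\pi^*\sJ'_A\subset\sJ_A$ and the induced map extends $f^*$. For $f=\mathrm{id}$, this shows that our definitions do not depend on the presentation, so they glue. Formula (\ref{eq debar}) is compatible with $\pi^*$.

Differentiating $\zeta(b,\tilde\iota(z,b))=z$ shows that the local vector fields
$$\nabla_k=\de_{b_k}+\sum_l(\de_{b_k}\tilde\iota_l)(\zeta,b)\,\de_{w_l}$$
annihilate $\zeta$. Hence they preserve $\sJ_A$. They commute, because their commutators are combinations of the $\de_{w_l}$ which annihilate $\zeta$, and $\de_w\zeta$ is invertible. Therefore $\sum db_k\nabla_k$ induces a differential on $\sA_A$. It is given by (\ref{eq debar}) and annihilates $\sO_{X_A}$.

Let $A=\C$. The $\nabla_k$ form a commuting frame of the vector fields of type $(0,1)$ for the complex coordinates $\zeta$. So $(\sC[db],\sum db_k\nabla_k)$ is the Dolbeault resolution of $\sO_n$, and $\sA$ is its tensor product with $\sO_X$ over $\sO_n$. By Theorem~\ref{teo malgrange}, $\sA$ resolves $\sO_X$. The same theorem and Hilbert's syzygy theorem give (2).

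In general, $\sC\otimes A$ is an $(\sO_n\otimes A)$-module through $\zeta$. It is flat over $A$, and its reduction is flat over $\sO_n$. Since $m_A$ is nilpotent, the fibrewise criterion of flatness shows that it is flat over $\sO_n\otimes A$. Thus $\sA_A$ is flat over $\sO_{X_A}$, hence over $A$. Presentations pass to quotients of $A$, and Lemma~\ref{lem flat} completes the proof of (1).
\end{proof}

\section{The Lie algebras associated with a diagram}\label{sez lie}

From now on $X_\bullet$ is a functor from a category with finitely many arrows to compact complex spaces. We write $X_\alpha:X_i\to X_j$ for the map attached to an arrow $\alpha:i\to j$.

Choose a global chart $(e^j,\iota^j)$ of each $X_j$. On $X_i$ we use the larger chart
\begin{equation}\label{eq big chart}
(e^jX_\alpha,\ X_\alpha^*\iota^j)_{\alpha:i\to j},
\end{equation}
with one block for every arrow starting at $i$. It satisfies (ii) thanks to the identity arrow, and (iii) because its matrix $\de_b\iota$ is block diagonal. Let $M_i$, $\sJ_i$ and $\sA_i$ be the associated torus, ideal and algebra.

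An arrow $\beta:i\to k$ pulls the block $\alpha$ of $X_k$ back to the block $\alpha\beta$ of $X_i$. Proposition~\ref{prop dolbeault}(3) gives maps $\pi_\beta:M_i\to M_k$ and makes the $\sA_i$ into a diagram of resolutions. All pull-backs along $\beta$ are denoted by $\beta^*$, and we often omit the index $i$. For a single map $f:X\to Y$, we get two tori and a projection $M_X\to M_Y$ extending $f$.

\subsection{Generators and vertical derivations}

We construct a set of \emph{generators} $v$, each with an object $i(v)$ and a \emph{level} $\ell(v)\ge0$. The \emph{variables} at $i$ are the symbols $\alpha^*v$, with $\alpha:i\to i(v)$; such a variable has level $\ell(v)$ and degree $-\ell(v)$. The generators of level $0$ at $i$ are the coordinates $w$ in the identity block. So the variables of level $0$ are all the coordinates $w$ of $M_i$.

Let $R_i$ be the free graded commutative $\sC_{M_i}$-algebra on the variables of positive level, with $\beta^*(\alpha^*v)=(\alpha\beta)^*v$.

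\begin{lem}\label{lem tate}
One can choose finitely many generators of each positive level, and $\sC$-linear derivations $\delta$ of the $R_i$ commuting with pull-backs, so that each $(R_i,\delta)$ is a resolution of $\sA_i^0$. If $2m\ge\dim M_i$, then $\delta R_i^{-m-1}$ is a subbundle of $R_i^{-m}$.
\end{lem}

\begin{proof}
Suppose that the generators of level at most $m$ have been chosen, and that $R_i^{-m}\to\dots\to R_i^0\to\sA^0_i\to0$ is exact. Compare it locally with the finite resolution of Proposition~\ref{prop dolbeault}(2). By Schanuel's lemma, the kernel of its first arrow is locally finitely generated. As $M_i$ is compact, this kernel is generated by finitely many global sections.

For each of these sections add a generator $v$ of level $m+1$ at $i$, let $\delta v$ be that section, and put $\delta(\alpha^*v)=\alpha^*\delta v$. These elements lie in the corresponding kernels; for $m=0$ this is the inclusion $\alpha^*\sJ\subset\sJ$. The terms of degree $\ge-m$ do not change, so the induction continues.

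If $2m\ge\dim M_i$, Schanuel's lemma also shows that $\delta R_i^{-m}$ is locally a direct summand of a free module of finite rank. Then $R_i^{-m}\to\delta R_i^{-m}$ splits locally, which gives the last statement.
\end{proof}

Put $\sR_i=R_i[db]$, with $\delta(db_k)=0$. A monomial has a \emph{form degree} $q$ and a \emph{level} $m$, the sum of the levels of its variables. Its degree is $q-m$. Let $\epsi:\sR\to\sA$ be the projection which kills $\sJ$ and the variables of positive level. Then $(\ker\epsi,\delta)$ is acyclic in each form degree.

Let $\sN$ be a diagram of graded ideals, or of quotients, of $\sR$. A \emph{vertical derivation} with values in $\sN$ is a family of derivations
$$\varphi_i=\sum_u\varphi_i(u)\frac{\de}{\de u}:\sR_i\to\sN_i,$$
where $u$ runs over all the variables at $i$, which commutes with pull-backs. The last condition amounts to $\varphi(\alpha^*v)=\alpha^*\varphi(v)$. So the space of vertical derivations of degree $k$ is
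\begin{equation}\label{eq der}
\Der^k(\sR,\sN)=\prod_v\Gamma\bigl(M_{i(v)},\sN_{i(v)}^{\,k-\ell(v)}\bigr),
\end{equation}
and it is an exact functor of $\sN$. We put
$$L=\Der(\sR,\sR),\qquad\bar L=\Der(\sR,\sA).$$
The space $L$ is a graded Lie algebra, stable under $[d_b,-]$. If $\varphi\cdot\psi$ denotes the element of $L$ with values $v\mapsto\varphi(\psi(v))$, then
\begin{equation}\label{eq bracket}
[\varphi,\psi]=\varphi\cdot\psi-(-1)^{\deg\varphi\deg\psi}\,\psi\cdot\varphi.
\end{equation}

\subsection{The weight filtration and the differential}

The \emph{component} $(v,q)$ of $\varphi\in L^k$ is the part of $\varphi(v)$ of form degree $q$. If $m$ is its level, we define its \emph{weight} as
$$\wt=\ell(v)+q=k+m.$$
Let $F^p\subset L$ consist of the elements whose nonzero components have weight at least $p$. Then $F^0=L$, and the filtration is complete by (\ref{eq der}).

Suppose that $\varphi$ has a single component $(v',q')$, and that $\psi$ has a single component. If $\varphi\cdot\psi\neq0$, the level $\wt\psi-\deg\psi$ of $\psi$ is at least $\ell(v')$. Hence
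\begin{equation}\label{eq weight}
\wt(\varphi\cdot\psi)=\wt\psi+q'\ \ge\ \wt\varphi+\deg\psi.
\end{equation}
Let $D=d_b+\delta+Q$, where $Q\in L^1$ has only components of positive form degree. For $\varphi\in L^k$ we have
\begin{equation}\label{eq diff}
[D,\varphi](v)=D(\varphi(v))-(-1)^k\varphi(Dv).
\end{equation}
By (\ref{eq weight}), the second term raises the weight. Therefore
\begin{equation}\label{eq leading}
[D,\varphi]\equiv\delta\cdot\varphi\pmod{F^{p+1}}\qquad\text{for }\varphi\in F^p.
\end{equation}

\begin{prop}\label{prop D}
There is a derivation $D=d_b+\delta+Q$ as above with $D^2=0$ and $\epsi D=\debar\epsi$. Moreover, on every $M_i$,
$$Dw=\mu\,db+(\text{terms of form degree}\ge2),$$
where the matrix $\mu$ is positive at every point.
\end{prop}

\begin{proof}
On $M_i$ choose a positive smooth matrix $\mu^i$ whose class modulo $\sJ_i$ is $\de_b\iota^i$. It exists by a partition of unity: local liftings are positive near $X_i$, and away from $X_i$ we may use $\sqrt{-1}$ times the identity. Start with $Qw=\mu^i\,db$ on the identity block, and $Qv=0$ for $\ell(v)>0$. Then $\epsi D=\debar\epsi$. The full matrix $\mu$ has the positive diagonal blocks $\alpha^*\mu^j$.

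The square $D^2$ lies in $\Der^2(\sR,\ker\epsi)$, and $L^2\subset F^2$. Suppose that $D^2\in F^p$ with $p\ge2$, and let $o$ be its part of weight $p$. From $[D,D^2]=0$ and (\ref{eq leading}) we get $\delta\cdot o=0$. So $o=-\delta\cdot\psi$ for some $\psi\in\Der^1(\sR,\ker\epsi)$ of weight $p$. Since $\delta^2=0$, the element $o$ has no components of form degree $0$, and we choose $\psi$ without them.

By (\ref{eq weight}) and (\ref{eq leading}), $(D+\psi)^2=D^2+[D,\psi]+\psi\cdot\psi$ lies in $F^{p+1}$. These corrections converge as $p\to\infty$. They do not change $\mu\,db$, which has weight $1$.
\end{proof}

Fix such a $D$. Then $L$ is a DGLA with differential $d=[D,-]$, and $\bar L$ is a quotient complex, with differential $d\varphi=\debar\varphi-(-1)^{\deg\varphi}\varphi D$. Note that $\bar L^k=0$ for $k<0$.

\begin{lem}\label{lem acyclic}
The map $\epsi:L\to\bar L$ is surjective with acyclic kernel, and $H^k(F^p)=0$ for $k<p$.
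\end{lem}

\begin{proof}
Surjectivity follows from (\ref{eq der}). Let $\varphi$ be a cocycle, either with values in $\ker\epsi$, or in $F^p$ and of degree $k<p$. In the second case all its components have positive level, so it again has values in $\ker\epsi$. By (\ref{eq leading}), its part of lowest weight is killed by $\delta$. So this part equals $\delta\cdot\psi$, with $\psi$ of the same weight and with values in $\ker\epsi$. The cocycle $\varphi-d\psi$ has higher weight. We iterate and use completeness.
\end{proof}

\subsection{The algebra of finite rank}

By (\ref{eq weight}) and (\ref{eq leading}), $F^3\cap L^{\ge0}$ is a differential graded ideal of the subalgebra $L^{\ge0}$.

\begin{dhef}
We put $K=L^{\ge0}/(F^3\cap L^{\ge0})$.
\end{dhef}

Only the components with $\ell(v)+q=k+m\le2$ survive. So $K$ is concentrated in degrees $0,1,2$, and
$$K=\bigoplus_iC^\infty(M_i,V_i)$$
for finite dimensional graded vector spaces $V_i$. Its operations are given by (\ref{eq bracket}) and (\ref{eq diff}); they involve only pull-backs and derivatives of order at most one.

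Let $\xi$ and $\eta$ be the columns of the variables of level $1$ and $2$ at an object $i$. Modulo $F^3$,
$$Dw=\omega+\nu\xi,\qquad D\xi=g+\Gamma\xi,\qquad D\eta=r\xi.$$
Here the entries of $g$ generate $\sJ_i$, the rows of $r$ generate the relations among them, $\omega=\mu\,db$, and $\Gamma$ and $\nu$ are matrices of $1$-forms and $2$-forms in the $db_k$. With $\nabla=d_b+\sum\omega_l\de_{w_l}$, the condition $D^2\in F^3$ reads
\begin{equation}\label{eq system}
rg=0,\qquad\nabla g=\Gamma g,\qquad\nabla\omega+\nu g=0.
\end{equation}
The DGLA $K$ depends only on these five data. Once $g$, $r$ and $\omega$ are chosen, one finds $\Gamma$ and $\nu$ by writing $\nabla g$ and $\nabla\omega$ in terms of $g$.

An element of $K^1$ is a perturbation of $(g,r,\omega,\Gamma,\nu)$ in which the row of $\alpha^*v$ is the pull-back of the row of $v$. The Maurer--Cartan equation of $K$ is (\ref{eq system}) for the perturbed data.

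\section{Deformations of holomorphic maps}

\begin{dhef}
A \emph{deformation} of $X_\bullet$ over $A\in\Art$ is a diagram, of the same shape, of complex spaces flat over $\Spec A$, together with an identification of its closed fibre with $X_\bullet$. Isomorphisms are isomorphisms of diagrams over $\Spec A$ which induce the identity of $X_\bullet$. The functor of isomorphism classes is denoted by $\Def(X_\bullet)$.
\end{dhef}

For a single map $f$, this is the functor $\Def(f)$ of \cite{Ia}. Given $\gamma\in\MC_L(A)$, consider the diagram of sheaves of $A$-algebras
$$\sO_\gamma=\sH^0(\sR\otimes A,\,D+\gamma).$$

The map $\epsi:\sR\to\sA$ is a quasi-isomorphism, as one sees by filtering its kernel by the form degree. So $\sR$ has cohomology $\sO_X$, in degree $0$. Given a presentation at a point of $X_i$, we can represent the coordinates $z_l$ by cocycles $Z_l\in\sR_i^0$. The part of $Z_l$ of form degree $0$ is congruent to $\zeta_l$ modulo $\sJ=\delta R^{-1}$. After subtracting a coboundary, we assume that it equals $\zeta_l$. We call such $Z_l$ \emph{coordinate cocycles}.

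\begin{lem}
The diagram $\sO_\gamma$ defines a deformation of $X_\bullet$ over $A$, compatibly with base change in $\Art$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem flat}, $\sO_\gamma$ is flat over $A$, commutes with base change and reduces to $\sO_X$. It remains to see that each of its sheaves defines a complex space. By the same lemma, coordinate cocycles lift locally to cocycles $\tilde Z_l$ for $D+\gamma$. By the chain rule, $g\mapsto[g(\tilde Z)]$ is a morphism of sheaves of algebras $\sO_n\otimes A\to\sO_\gamma$ near the given point. It is surjective modulo $m_A$, hence surjective. Its target has a finite filtration with quotients $\sO_X$, so it is a coherent $\sO_n$-module. Therefore the kernel is a coherent ideal.
\end{proof}

A gauge transformation induces an isomorphism on cohomology. A derivation $[D+\gamma,h]$ acts by zero on cohomology, so the irrelevant stabilizer acts trivially. Thus $\gamma\mapsto\sO_\gamma$ is a functor on $\Del_L(A)$. We first study it at first order.

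\begin{lem}\label{lem first order}
Let $\varphi\in L^1$ be a cocycle and $\bar\varphi=\epsi\varphi$. The trivializations of the deformation $\sO_{t\varphi}$ over $\C[t]/(t^2)$ correspond bijectively to the elements $a\in\bar L^0$ with $da=\bar\varphi$.

In particular, $\sO_{t\varphi}$ is trivial if and only if $\varphi$ is a coboundary, and the action on cohomology identifies $H^0(L)$ with the space of compatible families of derivations of the $\sO_{X_i}$.
\end{lem}

\begin{proof}
Dividing by the acyclic ideal $t\ker\epsi$, we can compute $\sO_{t\varphi}$ from the algebra $\sR\oplus t\sA$, with differential
$$c+ts\longmapsto Dc+t(\debar s+\bar\varphi(c)).$$
A trivialization has the form $h\mapsto(h\bmod t)+t\,\tau(h)$, where $\tau:\sO_{t\varphi}\to\sO_X$ is a compatible family of $\C$-derivations with $\tau(t)=1$. If $\bar\varphi=\debar a-aD$, put
$$\tau_a[c+ts]=s+a(c).$$
For a cocycle $c+ts$ the right hand side is $\debar$-closed, and it vanishes on coboundaries because $\sA^{-1}=0$. So $\tau_a$ gives a trivialization. We must show that every $\tau$ equals $\tau_a$ for a unique $a$.

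Work first near a point of one space $X_i$, with derivations of $\sR_i$ alone. Take coordinate cocycles $Z_l$ and extend them to cocycles $Z_l+ts_l$. A vertical derivation $a:\sR_i\to\sA_i$ of degree $0$ kills the monomials of positive level, so $a(Z)=\de_w\zeta\cdot a(w)$. As $\de_w\zeta$ is invertible, there is exactly one such $a$ with
$$a(Z_l)=\tau[Z_l+ts_l]-s_l.$$
We claim that the cocycle $\psi=\bar\varphi-\debar a+aD$ is zero. Since $\bar\varphi(Z_l)=-\debar s_l$, we have $\psi(Z_l)=0$.

Let $g\in\sO_n$ belong to the ideal of $X_i$, and let $g_l$ be the class of $\de g/\de z_l$ in $\sO_{X_i}$. Then $g(Z)=Dc$ for some $c\in\sR_i^{-1}$, and
$$[g(Z+ts)]=\Bigl[t\Bigl(\sum_l g_ls_l-\bar\varphi(c)\Bigr)\Bigr].$$
Apply $\tau$, using the chain rule on the left. We obtain $\sum g_l\,a(Z_l)=-\bar\varphi(c)$. The left hand side is $a(Dc)$, so $\psi(c)=0$.

For degree reasons, $\psi$ kills the monomials of level at least $2$. Hence $\psi(c_0)=0$, where $c_0\in R_i^{-1}$ is the part of $c$ of form degree $0$; note that $\delta c_0=g(\zeta)$. The restriction of $\psi$ to $R_i^{-1}$ is $\sC$-linear, and it vanishes on $\delta R_i^{-2}$ because $\debar\psi+\psi D=0$. The elements $g(\zeta)$ generate $\sJ_i=R_i^{-1}/\delta R_i^{-2}$, so $\psi$ vanishes on $R_i^{-1}$. Then $0=\psi(Z)=\de_w\zeta\cdot\psi(w)$, and the claim follows.

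Now $\tau_a$ is defined locally. It agrees with $\tau$ on $t$ and on the coordinates, so $\tau_a=\tau$. By uniqueness, the local solutions glue to a derivation $a_i$ on each $M_i$. For an arrow $\alpha:i\to j$ and coordinate cocycles $Z$ of $X_j$, the compatibility of $\tau$ gives $a_i(\alpha^*Z)=\alpha^*a_j(Z)$. Inverting $\alpha^*(\de_w\zeta)$, we get $a_i(\alpha^*w)=\alpha^*a_j(w)$. Thus $a\in\bar L^0$.

The last two statements follow from Lemma~\ref{lem acyclic}; for the second, take $\varphi=0$ and use $\bar L^{-1}=0$.
\end{proof}

\begin{teo}\label{teo groupoid}
For every $A\in\Art$, the functor $\gamma\mapsto\sO_\gamma$ is an equivalence from $\Del_L(A)$ to the groupoid of deformations of $X_\bullet$ over $A$.
\end{teo}

\begin{proof}
Each step is an induction on $A$, and $(t)$ denotes a small ideal.

\smallskip
i) \emph{Essential surjectivity.} Given a deformation, lift the charts $(e^j,\iota^j)$ to it and form the charts (\ref{eq big chart}) using the deformed maps. Proposition~\ref{prop dolbeault} gives a diagram $\sA_A$ of $A$-flat resolutions of the deformed structure sheaves. Let $\epsi_A:\sR\otimes A\to\sA_A$ be the projection which kills $\sJ_A$ and the variables of positive level. We look for $\gamma\in L^1\otimes m_A$ with
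$$\epsi_A(D+\gamma)=\debar\epsi_A,\qquad(D+\gamma)^2=0.$$

By induction, choose $\gamma$ satisfying both equations modulo $t$. The defect of the first is a vertical derivation with values in $t\sA_A\cong\sA$. Since $L\to\bar L$ is surjective, we can remove it by adding to $\gamma$ an element of $tL^1$.

Then $(D+\gamma)^2=t\,o$ with $o\in L^2$. We have $do=0$ because $D+\gamma$ commutes with its square, and $\epsi o=0$ because $\debar^2=0$. By Lemma~\ref{lem acyclic}, $o=-d\psi$ with $\epsi\psi=0$. So $\gamma+t\psi$ solves both equations. For this solution $\epsi_A$ is a quasi-isomorphism by Lemma~\ref{lem flat}, and it induces the required isomorphism of deformations.

\smallskip
ii) \emph{Fullness.} Let $\theta:\sO_\gamma\to\sO_{\gamma'}$ be an isomorphism. By induction, its reduction modulo $t$ comes from a gauge transformation. After applying a lifting of the latter, we may assume that $\gamma'=\gamma+t\varphi$, with $d\varphi=0$, and that $\theta$ is the identity modulo $t$.

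Let $B=A\times_{A/(t)}A$. The pairs $(\gamma,\gamma)$ and $(\gamma,\gamma')$ lie in $\MC_L(B)$. By flatness, $\sO_{(\gamma,\gamma')}$ is the fibre product of $\sO_\gamma$ and $\sO_{\gamma'}$ over their common reduction. Hence $(\mathrm{id},\theta)$ is an isomorphism $\sO_{(\gamma,\gamma)}\to\sO_{(\gamma,\gamma')}$. Base change along
$$B\to\C[t]/(t^2),\qquad(s,s+ct)\mapsto(s\bmod m_A)+ct\quad(s\in A,\ c\in\C),$$
shows that the first order deformation $\sO_{t\varphi}$ is trivial.

By Lemma~\ref{lem first order}, $\varphi=da$ with $a\in L^0$. Since $e^{ta}*\gamma'=\gamma$, we may assume that $\gamma'=\gamma$. Then $\theta=\mathrm{id}+t\vartheta$ for a compatible family $\vartheta$ of derivations of the $\sO_{X_i}$. By the same lemma, $\vartheta$ comes from a cocycle $a'\in L^0$, and $e^{ta'}$ induces $\theta$.

\smallskip
iii) \emph{Faithfulness.} Suppose that $e^a$ fixes $\gamma$ and acts trivially on $\sO_\gamma$. Taking logarithms, we see that $[D+\gamma,a]=0$ and that $a$ acts by zero on $\sO_\gamma$. By induction, $a=[D+\gamma,h]+ta'$, with $h\in L^{-1}\otimes m_A$ and $a'\in L^0$. Then $da'=0$, and $a'$ acts by zero on $\sO_X$ because $\sO_\gamma$ is flat. Lemma~\ref{lem first order} gives $a'=dh'$. So $a=[D+\gamma,h+th']$, and $e^a$ lies in the irrelevant stabilizer.
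\end{proof}

\begin{teo}\label{teo K}
There is an isomorphism of functors $\Def_K\cong\Def(X_\bullet)$.
\end{teo}

\begin{proof}
The algebras $L$ and $L^{\ge0}$ have the same Maurer--Cartan elements and the same gauge groups. By Theorem~\ref{teo groupoid}, $\Def_{L^{\ge0}}\cong\Def(X_\bullet)$. The kernel of $L^{\ge0}\to K$ has the same $H^1$ and $H^2$ as $F^3$, and these vanish by Lemma~\ref{lem acyclic}. So $L^{\ge0}\to K$ is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$, and Theorem~\ref{teo inverse} applies.
\end{proof}

\begin{oss}
Both theorems are local. Let $U_i\subset M_i$ be open sets with $\pi_\alpha(U_i)\subset U_j$ for every $\alpha:i\to j$, and take sections over the $U_i$ in (\ref{eq der}). The resulting algebras control the deformations of the diagram $(X_i\cap U_i)$. Indeed, compactness served only to construct the charts and the generators.
\end{oss}

\begin{oss}
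None of the three degrees of $K$ can be dropped in general. If $K^2=0$ then $\Def_K$ is smooth, and if $K^0=0$ and the tangent space is finite dimensional then it is prorepresentable. Each of these properties already fails for the identity map of suitable compact manifolds.
\end{oss}

\section{$L_\infty$ structures and convergence}

In this section we remove from $L$ a subcomplex which is contractible by differential operators. The quotient is elliptic, and this leads to estimates for the minimal model.

\subsection{The elliptic model}

Fix $n$ with $2n\ge\dim M_i$ for all $i$, and put
$$\sN_i=\bigl(\delta R_i^{-n-1}\oplus R_i^{<-n}\bigr)[db].$$
These are ideals, stable under pull-backs. They are also stable under $D$. Indeed, write $D=\delta+D_1+D_2+\cdots$, where $D_q$ raises the form degree by $q$ and the level by $q-1$; then $D_1\delta=-\delta D_1$. Define
$$N=\Der(\sR,\sN),\qquad T=L/N=\Der(\sR,\sR/\sN).$$
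By Lemma~\ref{lem tate}, $\sR_i/\sN_i$ is a graded vector bundle of finite rank, concentrated in degrees between $-n$ and $n$.

\begin{teo}\label{teo elliptic}
Each $T^k$ is the space of smooth sections of a vector bundle of finite rank on $\coprod M_i$, and $T^k=0$ for $k<-n$. The differential of $T$ is that of an elliptic complex of order one, plus a term built from bundle maps and pull-backs. It extends to an $L_\infty$ structure on $T$, quasi-isomorphic to $L$, whose brackets are built from multidifferential operators and pull-backs.
\end{teo}

\begin{proof}
Only the finitely many generators with $\ell(v)\le k+n$ contribute to $T^k$. This proves the first statement.

In (\ref{eq diff}), the term $\varphi(Dv)$ contains no derivatives of $\varphi$. The other term is the differential of a product of shifted copies of the complexes $(\sR_i/\sN_i,D)$. At a nonzero real covector $\sum y_k\,db_k+\sum y'_l\,dw_l$, the symbol of $D$ is multiplication by
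$$\sum_k(y+\mu^ty')_k\,db_k+(\text{terms of form degree}\ge2).$$
The vector $y+\mu^ty'$ is nonzero, because $\Imm\mu$ is invertible. Since $\sR_i/\sN_i$ is free over the exterior algebra on the $db_k$, multiplication by the first sum is exact. Filtering by the form degree, we see that the symbol sequence is exact.

It remains to contract $N$. By Lemma~\ref{lem tate}, there is a bundle map $h_0$ on $\sN$, preserving the form degree, with $\delta h_0+h_0\delta=1$. Let it act on $N$ through the values on the generators. Write $d\varphi=\delta\cdot\varphi+d'\varphi$. By (\ref{eq leading}), $d'$ raises the weight, and so does $E=d'h_0+h_0d'$. Therefore the chain map $dh_0+h_0d=1+E$ is invertible on $N$, and
$$h=h_0\sum_{j\ge0}(-E)^j$$
satisfies $dh+hd=1$.

Choose complements of the subbundles $\delta R_i^{-n-1}\subset R_i^{-n}$. They give a splitting $L=T\oplus N$ of graded vector spaces, with projection $\rho$ onto $N$. Put $H=h\rho$. The chain map $1-dH-Hd$ vanishes on $N$ and induces a section $\imath:T\to L$ of the quotient map $\mathrm{pr}$. So $(\imath,\mathrm{pr},H)$ is a retraction, and Theorem~\ref{teo transfer} applies.

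In fixed degrees, each component of $\imath\varphi$, $H\varphi$ or $[\varphi,\psi]$ is obtained from finitely many components of the arguments, by finitely many derivatives, products and pull-backs. The tree formula gives the same property for the transferred brackets.
\end{proof}

\subsection{The minimal model}

\begin{teo}\label{teo convergence}
The spaces $H^k(L)$ are finite dimensional; fix norms on them. There is an $L_\infty$ structure on $H^*(L)$, with zero differential and quasi-isomorphic to $L$, with the following property. For every $k_0$ there is a constant $c$ such that
$$\|\langle\gamma_1,\dots,\gamma_r\rangle_r\|\le r!\,c^r\,\|\gamma_1\|\cdots\|\gamma_r\|$$
for all $r\ge2$ and all homogeneous $\gamma_j$ of positive degree with $2+\sum(\deg\gamma_j-1)\le k_0$.
\end{teo}

\begin{proof}
We use the H\"older spaces $C^\sigma$, with $\sigma>0$ not an integer. Products and pull-backs are bounded on them.

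\smallskip
i) \emph{A retraction onto cohomology.} Hodge theory and Schauder estimates for the elliptic complexes $(\sR_i/\sN_i,D)$ give an operator $P$ of degree $-1$, bounded from $C^\sigma$ to $C^{\sigma+1}$, such that $1-DP-PD$ is the harmonic projection. Let $P$ act on $T$ through the values on the generators. By Theorem~\ref{teo elliptic},
$$dP+Pd=1-S,$$
where the chain map $S$ is bounded from $C^\sigma$ to $C^{\sigma+1}$ for every $\sigma$.

Thus $S$ is compact on the $C^\sigma$ completion of each $T^k$. By Riesz theory, this completion is the direct sum of the finite dimensional generalized kernel $U^k$ of $1-S$ and of the stable image $W^k$, on which $1-S$ is invertible. The elements of $U^k$ are smooth, since $S$ gains a derivative. Hence these decompositions are compatible for different $\sigma$, and they restrict to a decomposition $T=U\oplus W$ into subcomplexes.

The operator $G_0=P(1-S)^{-1}\mathrm{pr}_W$ satisfies $dG_0+G_0d=\mathrm{pr}_W$. Retract further $U$ onto its cohomology. We obtain a retraction of $T$ onto $H^*(T)=H^*(L)$, which is therefore finite dimensional in each degree. Its projection is bounded on $C^\sigma$, and its homotopy $G$ is bounded from $C^\sigma$ to $C^{\sigma+1}$. Composing with the retraction of Theorem~\ref{teo elliptic} gives a retraction of $L$ with homotopy $H+\imath\,G\,\mathrm{pr}$. We give $H^*(L)$ the transferred structure.

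\smallskip
ii) \emph{Seminorms on $L$.} Put $p=k_0+n+1$ and $s=p+\frac12$. To a component of degree $k$ and weight $\wt$ attach the integer
$$\lambda=\max(k,\ \wt-n).$$
Thus $\lambda=k$ on the summand $T$, and $\lambda=\wt-n$ on $N$. For $\varphi\in L^k$, let $\|\varphi\|$ be the sum of the $C^{s-\lambda}$ norms of its components of weight less than $p$. There are finitely many of these, and for them $s-\lambda>1$.

The operators $\rho$, $h_0$ and $\varphi\mapsto\delta\cdot\varphi$ have order zero, preserve the weight and do not decrease $\lambda$. The operator $d'$ has order one and raises both the degree and the weight, so it raises $\lambda$. All of them are therefore bounded in every degree. Modulo $F^p$ the series defining $h$ is finite, so $H$ and $\imath$ are bounded too.

For $k\le k_0$, all the components of $T^k$ have weight at most $k+n<p$, so the seminorm is a $C^{s-k}$ norm on $T^k$. It follows that the homotopy $H+\imath\,G\,\mathrm{pr}$ and the projection onto cohomology are bounded in degrees at most $k_0$.

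\smallskip
iii) \emph{The bracket is bounded in positive degrees.} Let $\varphi$ and $\psi$ have positive degrees and a single component each, that of $\varphi$ being $(v',q')$. By (\ref{eq weight}), the weight of $\varphi\cdot\psi$ is at least the weight of each factor. The same holds for the degree, and hence for $\lambda$.

The coefficients of $\varphi$ are not differentiated in $\varphi\cdot\psi$. Those of $\psi$ are differentiated only if $\ell(v')=0$, and then once. In that case $q'\ge\deg\varphi\ge1$. So both the weight and the degree of $\varphi\cdot\psi$ exceed those of $\psi$, and $\lambda(\varphi\cdot\psi)\ge\lambda(\psi)+1$. This proves that the product, and hence the bracket, is bounded.

\smallskip
Finally, for $\gamma_j$ as in the statement, every element which occurs in the tree formula has degree between $1$ and $k_0$. Each tree contains $r$ inclusions, $r-1$ brackets, $r-2$ homotopies and one projection. There are $(2r-3)!!\le2^r\,r!$ trees, and the estimate follows.
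\end{proof}

\begin{cor}
The series
$$\kappa:H^1(L)\to H^2(L),\qquad\kappa(\gamma)=\sum_{r\ge2}\frac{\langle\gamma,\dots,\gamma\rangle_r}{r!},$$
converges near $0$. The completed local ring of the germ $(\kappa^{-1}(0),0)$ is a hull of $\Def(X_\bullet)$.
\end{cor}

\begin{proof}
Convergence is the case $k_0=2$ of Theorem~\ref{teo convergence}. The completed local ring prorepresents the Maurer--Cartan functor of $H^*(L)$. This functor maps smoothly to $\Def_L\cong\Def(X_\bullet)$, and bijectively on tangent spaces because the differential of $H^*(L)$ is zero.
\end{proof}

Formally isomorphic analytic germs are isomorphic \cite{Ar}. So, for a holomorphic map, $\kappa^{-1}(0)$ is the base of the semiuniversal deformation of \cite{Fl}. We do not give a new construction of the convergent family over this base.

\begin{oss}
The algebra $K$ controls the deformations in the same sense as the algebra of \cite{Ia}, that is, on isomorphism classes. Its stabilizers may be larger than the automorphism groups, which are recovered by $L$. The elliptic model $T$ has finite rank in each degree, but it may occupy infinitely many degrees. We do not know whether, for arbitrary singularities, a single DGLA of finite total rank can be elliptic and also control the automorphisms.
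\end{oss}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem{BEG} T.~Bailey, M.~Eastwood, S.~Gindikin, \emph{Smoothly parameterised \v{C}ech cohomology of complex manifolds}, arXiv:math/0406142.

\bibitem{Ba} A.~Baran, \emph{A Dolbeault--Grothendieck resolution for singular spaces}, arXiv:1707.04309.

\bibitem{Bi} J.~Bingener, \emph{Lokale Modulr\"aume in der analytischen Geometrie}, Vieweg, 1987.

\bibitem{Bl} J.~Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010), 311--339.

\bibitem{DZ} A.~J.~Di Scala, D.~Zuddas, \emph{Embedding almost-complex manifolds in almost-complex Euclidean spaces}, arXiv:1005.4619.

\bibitem{Fl} H.~Flenner, \emph{\"Uber Deformationen holomorpher Abbildungen}, Habilitationsschrift, Osnabr\"uck, 1978.

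\bibitem{GM} W.~M.~Goldman, J.~J.~Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. 34 (1990), 337--367.

\bibitem{Ho} E.~Horikawa, \emph{On deformations of holomorphic maps I, II}, J. Math. Soc. Japan 25 (1973) and 26 (1974).

\bibitem{Ia} D.~Iacono, \emph{$L_\infty$-algebras and deformations of holomorphic maps}, Int. Math. Res. Not. (2008), arXiv:0705.4532.

\bibitem{LM} E.~Lepri, M.~Manetti, \emph{On deformations of diagrams of commutative algebras}, arXiv:1902.10436.

\bibitem{LS} S.~Lichtenbaum, M.~Schlessinger, \emph{The cotangent complex of a morphism}, Trans. Amer. Math. Soc. 128 (1967), 41--70.

\bibitem{LV} J.-L.~Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.

\bibitem{Mal} B.~Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{Man} M.~Manetti, \emph{Deformation theory via differential graded Lie algebras}, Seminari di Geometria Algebrica 1998--1999, Scuola Normale Superiore, arXiv:math/0507284.

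\bibitem{Man2} M.~Manetti, \emph{Lie Methods in Deformation Theory}, Springer, 2022.

\bibitem{MM} M.~Manetti, F.~Meazzini, \emph{Deformations of algebraic schemes via Reedy--Palamodov cofibrant resolutions}, arXiv:1810.08570.

\bibitem{Pa} V.~P.~Palamodov, \emph{Deformations of complex spaces}, Russian Math. Surveys 31 (1976), no.~3, 129--197.

\bibitem{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem{TT} D.~Toledo, Y.~L.~L.~Tong, \emph{Duality and intersection theory in complex manifolds I}, Math. Ann. 237 (1978), 41--77.

\bibitem{We} Z.~Wei, \emph{Deformations of cohesive modules on compact complex manifolds}, arXiv:2308.01266.

\end{thebibliography}

\end{document}
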